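\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Cb}{C_{\mathrm b}}
\newcommand{\Cc}{C_{\mathrm c}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tx}{\widetilde{x}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Interpolation of weighted Sobolev spaces by retraction]{A short proof of complex interpolation for power-weighted Sobolev spaces with boundary conditions}
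\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46B70, 46E35; Secondary: 46E40}
\keywords{Complex interpolation, power weights, normal boundary operators, retractions, Hardy's inequality}

\begin{abstract}
We give a short proof of Roodenburg's theorem on complex interpolation of vector-valued Sobolev spaces with power weights and normal boundary conditions, on the half-space and on smooth bounded domains. Two explicit retractions reduce the theorem to the known case of a Muckenhoupt weight on the whole space. The first lowers the exponent of the weight by adding variables. The second removes the boundary conditions by finite differences whose step is the distance to the boundary. No description of trace spaces is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this note is to give a direct proof of a theorem of Roodenburg \cite{Ro}. It identifies the complex interpolation spaces of Sobolev spaces on a domain $\OO$ that carry the weight $w_\gamma=\dist(\cdot,\partial\OO)^\gamma$, $\gamma>-1$, and are subject to boundary conditions.

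Two lines of work meet in that theorem. The first goes back to Grisvard \cite{Gr} and Seeley \cite{Se}, who interpolated between $L^p$ and a Sobolev space with normal boundary conditions. Identities of this kind describe the domains of fractional powers of elliptic operators. Later developments include \cite{Gu,Lo} and the vector-valued theory of Amann \cite[Chapter VIII]{Am}.

The second is the use of weights in boundary value problems. For $\gamma<p-1$ the weight $w_\gamma$ is in the Muckenhoupt class $A_p$, and Fourier multipliers are available \cite{LMV,MV}. The applications in \cite{LLRV,LV} require larger exponents. Functions then need not be integrable up to the boundary, so they cannot be extended across it in the usual way.

For a Banach space $X$ we write $W^k_\gamma:=W^{k,p}(\OO,w_\gamma;X)$. If $\BB$ is a normal system of boundary operators, then $W^k_{\gamma,\BB}$ is the subspace on which all components of $\BB$ whose traces exist are zero. The definitions are given in Sections \ref{sec:prelim} and \ref{sec:corr}, and for bounded domains in Section \ref{sec:domains}. We prove the following.

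\begin{theorem}\label{thm:main}
Let $p\in(1,\infty)$ and $\gamma>-1$, let $X$ be a UMD space, and let $\OO$ be $\RR^d_+$ or a bounded $C^\infty$-domain. Let $k_0\ge0$ and $0<\ell<k_1$ be integers and put $\theta=\ell/k_1$.
\begin{enumerate}[(i)]
\item\label{main:i} We have
\[
[W^{k_0}_\gamma,W^{k_0+k_1}_\gamma]_\theta=W^{k_0+\ell}_\gamma .
\]
\item\label{main:ii} If $\gamma\notin\{jp-1:j\in\NN_1\}$ and $\BB$ is a normal system of type $K\ge k_0+k_1$, then
\[
[W^{k_0}_\gamma,W^{k_0+k_1}_{\gamma,\BB}]_\theta=[W^{k_0}_{\gamma,\BB},W^{k_0+k_1}_{\gamma,\BB}]_\theta=W^{k_0+\ell}_{\gamma,\BB}.
\]
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{Ro}, which is the case $k_0=0$, together with its general form \cite[Theorem 6.5, Propositions 6.6 and 6.7]{Ro}. The proof in \cite{Ro} is the only earlier one we know for the full range of weights. It determines the trace spaces of weighted Besov, Triebel--Lizorkin and Sobolev spaces, constructs a right inverse of $\BB$, and obtains one inclusion in \ref{main:i} from Wolff's interpolation theorem. Part \ref{main:ii} is then proved by Amann's method, and the other inclusion in \ref{main:i} is deduced from it. None of these steps is needed here. Our analytic inputs are Hardy's inequality and the interpolation of Sobolev spaces on the whole space with an $A_p$ weight.

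We add three remarks on the statement.
\begin{enumerate}[(a)]
\item The coefficients of $\BB$ are variable and operator-valued, and they have only the finite regularity assumed in \cite{Ro}.
\item Part \ref{main:i} includes the exponents $\gamma=jp-1$, which are excluded in \cite{Ro}.
\item The UMD property enters only through the result on the whole space.
\end{enumerate}

Theorem \ref{thm:main} is a consequence of the next result. In each part, a single pair of operators serves for all $k\in\{0,\dots,K\}$, including $k=0$.

\begin{theorem}\label{thm:retract}
Let $p\in(1,\infty)$, $\gamma>-1$, $K\in\NN_1$ and $\OO=\RR^d_+$, and let $X$ be any Banach space.
\begin{enumerate}[(i)]
\item\label{ret:i} Write $\gamma=q+\beta$ with $q\in\NN_0$ and $\beta\in(-1,0]$. Then $(W^k_\gamma)_{k=0}^K$ is a retract of $(W^{k,p}(\RR^{d+q},|y_0|^\beta;X))_{k=0}^K$, where $y_0$ is the first coordinate of $\RR^{d+q}$.
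\item\label{ret:ii} If $\gamma\notin\{jp-1:j\in\NN_1\}$ and $\BB$ is a normal system of type $K$, then $(W^k_{\gamma,\BB})_{k=0}^K$ is a retract of $(W^k_\gamma\times W^k_{\gamma+Kp})_{k=0}^K$.
\end{enumerate}
\end{theorem}

For \ref{ret:i} we replace $x_1$ by a sum $y_0+\dots+y_q$ of positive variables, so that the factor $x_1^q$ in the weight becomes a Jacobian. For \ref{ret:ii} we construct an operator $Q$ that enforces the boundary conditions and is bounded even on $L^p(w_\gamma)$, where no traces exist. For example, take $K=2$, $\gamma<p-1$ and the oblique derivative $\BB u=\Tr(\partial_1u+a\cdot\nabla_{\tx}u)$ with constant $a\in\RR^{d-1}$. Then one can use
\[
Qu(x)=2u(x)-u(2x_1,\tx+x_1a).
\]
Indeed $\BB Qu=0$ for every $u\in W^2_\gamma$, and $Q$ changes neither $\Tr u$ nor $\Tr\partial_1u$ if $\BB u=0$.

Several ingredients are borrowed. Reading a power weight as the effect of extra variables is an old device, familiar for instance from the Forelli--Rudin construction \cite{FR}. Matching derivatives by sums of dilations is the idea of Hestenes \cite{He}, and extending boundary data by mollification at scale $x_1$ goes back to Gagliardo \cite{Ga}. Correcting a normal system one order at a time, and splitting off a function with vanishing traces, are features of the proofs in \cite{Am,Ro}. Lemma \ref{lem:zero} is a known type of result, see \cite[Lemma 3.6]{LLRV}, and we include its proof. What we have not found in the literature is the combination of these devices into the two retractions of Theorem \ref{thm:retract}.

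Since retractions commute with every interpolation functor, Theorem \ref{thm:retract} also transfers real interpolation and fractional smoothness to the whole space. We do not pursue this. The description of trace spaces \cite[Theorem 1.2]{Ro} and the theorem on Bessel potential spaces \cite[Theorem 6.4]{Ro} are separate results, which we neither use nor reprove.

\subsection*{Outline}
Section \ref{sec:prelim} fixes notation and records the facts we need about Hardy's inequality, traces and interpolation. Section \ref{sec:lift} treats the spaces without boundary conditions. Section \ref{sec:corr} constructs the operators that correct boundary values. Section \ref{sec:proofs} finishes the proofs, first on the half-space and then on bounded domains.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We put $\NN_0=\{0,1,\dots\}$ and $\NN_1=\{1,2,\dots\}$. Throughout, $p\in(1,\infty)$, $\gamma>-1$, $K\in\NN_1$ and a complex Banach space $X$ are fixed, and
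\[
\sigma:=\frac{\gamma+1}{p}.
\]
The condition $\gamma\notin\{jp-1:j\in\NN_1\}$ says that $\sigma$ is not an integer. \emph{It is assumed whenever traces occur.}

Until Section \ref{sec:domains} we work on $\OO=\RR^d_+=(0,\infty)\times\RR^{d-1}$. Points and multi-indices are split as $x=(x_1,\tx)$ and $\alpha=(\alpha_1,\widetilde\alpha)$. The space $W^k_\gamma$ consists of the $X$-valued functions whose distributional derivatives in $\OO$ satisfy
\[
\|u\|_{W^k_\gamma}:=\sum_{|\alpha|\le k}\|\partial^\alpha u\|_\gamma<\infty,\qquad\text{where}\quad
\|f\|_\gamma^p:=\int_\OO\|f\|_X^p\,w_\gamma\dd x .
\]
We also view $u$ as a function $t\mapsto u(t):=u(t,\cdot)$ with values in $E:=L^p(\RR^{d-1};X)$. The symbol $\Cb^r$ refers to bounded continuous derivatives up to order $r$, and $\delta_{jm}$ is the Kronecker delta. A term with the factor $\delta_{jm}$ is zero for $j\ne m$, even if its other factor is undefined.

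\subsection{Hardy's inequality and traces}
Let $f\in L^p(\RR_+,t^\gamma;E)$ have a weak derivative $f'\in L^p(\RR_+,t^\beta;E)$, where $\beta\in\RR$. Hardy's inequality states that
\begin{equation}\label{eq:hardy}
\|t^{-1}f\|_{L^p(\RR_+,t^\beta;E)}\le C\|f'\|_{L^p(\RR_+,t^\beta;E)}
\end{equation}
if $\beta>p-1$, or if $\beta<p-1$ and $f(0+)=0$. To reduce this to the scalar inequality \cite[Section 5]{Ku}, write $f(t)=-\int_t^\infty f'$ in the first case and $f(t)=\int_0^tf'$ in the second. In the first case $f'$ is integrable at infinity, and $f(\infty)=0$ because $\gamma>-1$.

In particular $W^k_\gamma\hookrightarrow W^{k-1}_{\gamma-p}$ for $\gamma>p-1$ and $k\ge1$. If $k>\sigma$, we use this $\lfloor\sigma\rfloor$ times to embed $W^k_\gamma$ in $W^1_{\gamma'}$ with $\gamma'=\gamma-\lfloor\sigma\rfloor p\in(-1,p-1)$. By H\"older's inequality the latter space embeds in $W^{1,1}((0,1);E)\hookrightarrow C([0,1];E)$. Hence the traces
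\[
\Tr\partial^\alpha u:=\lim_{t\downarrow0}\partial^\alpha u(t),\qquad \Tr_ju:=\Tr\partial_1^ju
\qquad(|\alpha|,\,j<k-\sigma)
\]
are bounded operators from $W^k_\gamma$ to $E$. They are the traces used in \cite{LLRV,Ro}. Passing to the limit in the sense of distributions gives $\Tr\partial^\alpha u=\partial^{\widetilde\alpha}\Tr_{\alpha_1}u$.

If $k>\sigma$ and $N$ is the largest integer below $k-\sigma$, then $u\in C^N([0,1];E)$, and therefore
\begin{equation}\label{eq:taylor}
u(t)=\sum_{j=0}^N\frac{t^j}{j!}\Tr_ju+o(t^N)\quad\text{in $E$ as }t\downarrow0 .
\end{equation}
This expansion determines the traces. We put
\[
W^k_{\gamma,0}:=\{u\in W^k_\gamma:\Tr_ju=0\text{ for all }j<k-\sigma\}.
\]
Vanishing traces allow further applications of \eqref{eq:hardy}.

\begin{lemma}\label{lem:hardy}
Let $k,m\in\NN_0$, and let $v\in W^k_\gamma$ satisfy $\Tr_jv=0$ for all $j<\min\{m,k-\sigma\}$. If $s\in\NN_0$, $|\alpha|+s\le k$ and $|\alpha|+s<m+\sigma$, then
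\[
\|x_1^{-s}\partial^\alpha v\|_\gamma\le C\|v\|_{W^k_\gamma}.
\]
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. For $s\ge1$ the induction hypothesis bounds $\|x_1^{1-s}\partial_1\partial^\alpha v\|_\gamma$. So it suffices to apply \eqref{eq:hardy} with $f=\partial^\alpha v$ and $\beta=\gamma-(s-1)p$. If $s<\sigma$, then $\beta>p-1$. If $s>\sigma$, then $\beta<p-1$ and $|\alpha|<\min\{m,k-\sigma\}$, so that $f(0+)=\partial^{\widetilde\alpha}\Tr_{\alpha_1}v=0$.
\end{proof}

\subsection{The complex interpolation method}\label{sec:interp}
Consider a chain $Z^K\hookrightarrow\dots\hookrightarrow Z^0$ of Banach spaces. We call it an \emph{interpolation scale} if
\[
[Z^{k_0},Z^{k_0+k_1}]_{\ell/k_1}=Z^{k_0+\ell}\qquad(k_0\ge0,\ 0<\ell<k_1,\ k_0+k_1\le K)
\]
with equivalent norms. It is a \emph{retract} of a chain $(V^k)$ if there are linear maps $R\colon V^0\to Z^0$ and $S\colon Z^0\to V^0$ with $RS=\id$ that restrict to bounded operators $V^k\to Z^k$ and $Z^k\to V^k$ for every $k$.

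Finite products and retracts of interpolation scales are interpolation scales; for retracts, interpolate $R$ and $S$ (see \cite[Section 1.2.4]{Tr}). We also recall that $Z_0\cap Z_1$ is dense in $[Z_0,Z_1]_\theta$ for every Banach couple \cite[Theorem 4.2.2]{BL}.

The one result from harmonic analysis that we use is the following consequence of the weighted Mihlin theorem, see \cite[Section 3]{MV}.

\begin{proposition}\label{prop:whole}
If $X$ is a UMD space, $D\in\NN_1$ and $w\in A_p(\RR^D)$, then $(W^{k,p}(\RR^D,w;X))_{k=0}^K$ is an interpolation scale.
\end{proposition}

It applies to $w=|y_0|^\beta$ with $\beta\in(-1,0]$. For $A_p$ weights and any $X$, Schwartz functions are dense in $W^{k,p}(\RR^D,w;X)$, see \cite[Section 2.2]{MV}.

\section{Sobolev spaces without boundary conditions}\label{sec:lift}

This section uses no traces, and $\gamma>-1$ is arbitrary.

\begin{proof}[Proof of Theorem \ref{thm:retract}\ref{ret:i}]
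Write the points of $\RR^{d+q}$ as $(y,\tx)$ with $y=(y_0,\dots,y_q)$. Put
\[
\Omega=(0,\infty)^{q+1}\times\RR^{d-1},\qquad
\Sigma=\{\omega\in(0,\infty)^{q+1}:\omega_0+\dots+\omega_q=1\}.
\]
Since $\beta>-1$, there is a probability measure $\mu$ on $\Sigma$ proportional to $\omega_0^\beta\dd\omega$ (a point mass if $q=0$). The substitution $y=t\omega$ has Jacobian proportional to $t^q$. So there is a $c>0$ such that, for measurable $F\ge0$,
\begin{equation}\label{eq:polar}
\int_{(0,\infty)^{q+1}}F(y)\,y_0^\beta\dd y=c\int_0^\infty\int_\Sigma F(t\omega)\dd\mu(\omega)\,t^\gamma\dd t .
\end{equation}

\textit{Step 1: the coretraction.} For $u\in W^k_\gamma$ define
\[
S_0u(y,\tx):=u(y_0+\dots+y_q,\tx),\qquad(y,\tx)\in\Omega .
\]
We have $\partial_{y_i}S_0=S_0\partial_1$, and $S_0$ commutes with derivatives in $\tx$. By \eqref{eq:polar}, $S_0$ is therefore bounded from $W^k_\gamma$ to $W^{k,p}(\Omega,y_0^\beta;X)$.

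We extend from $\Omega$ to $\RR^{d+q}$ by Hestenes' reflection. Choose $h_1,\dots,h_K$ with $\sum_jh_j(-j)^a=1$ for $0\le a<K$. For $i=0,\dots,q$ in turn, set
\[
U(\dots,y_i,\dots):=\sum_{j=1}^Kh_jU(\dots,-jy_i,\dots),\qquad y_i<0 .
\]
As $\beta\le0$, the functions involved are locally in the unweighted $W^{k,p}$ up to the boundary, and their derivatives of order less than $k$ match across $y_i=0$. Each dilation changes the weight only by a constant. So the extension is bounded for all $k\le K$. Let $S$ be $S_0$ followed by this extension.

\textit{Step 2: the retraction.} Define
\[
RU(t,\tx):=\int_\Sigma U(t\omega,\tx)\dd\mu(\omega),\qquad t>0 .
\]
Then $RSu=u$. Jensen's inequality and \eqref{eq:polar} give $c\|RU\|_\gamma^p\le\|U\|^p_{L^p(\Omega,y_0^\beta;X)}$. For a Schwartz function $U$ we have
\[
\partial_t^j\partial^{\widetilde\alpha}RU(t,\tx)=\int_\Sigma\big((\omega\cdot\nabla_y)^j\partial^{\widetilde\alpha}U\big)(t\omega,\tx)\dd\mu(\omega).
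\]
Since $0<\omega_i\le1$, the same estimate bounds each derivative of $RU$ by derivatives of $U$ of the same order. By density, $R$ is bounded from $W^{k,p}(\RR^{d+q},|y_0|^\beta;X)$ to $W^k_\gamma$.
\end{proof}

Together with Proposition \ref{prop:whole} and the choice $K=k_0+k_1$, this proves Theorem \ref{thm:main}\ref{main:i} on the half-space.

\section{Boundary operators and correctors}\label{sec:corr}

The following class of operators is that of \cite[Definitions 5.1, 5.3 and 5.4]{Ro}, with the parameters $p$ and $\gamma$ suppressed.

\begin{definition}\label{def:B}
Let $Y$ be a Banach space and let $m\in\NN_0$ satisfy $m<K-\sigma$. A \emph{boundary operator of order $m$ and type $K$} with values in $Y$ is an expression
\[
\sum_{|\alpha|\le m}b_\alpha\Tr\partial^\alpha,\qquad b_\alpha\in\Cb^r(\partial\OO;\LL(X,Y)),
\]
where $r$ is an integer with $r>K-m-\sigma$. Its \emph{leading coefficient} is $b:=\sum_{|\alpha|=m}\nu^\alpha b_\alpha$, where $\nu$ is the inner unit normal, and may vanish. The operator is \emph{normal} if $bb^{\mathrm c}=\id_Y$ for some $b^{\mathrm c}\in\Cb^r(\partial\OO;\LL(Y,X))$.

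A \emph{normal system of type $K$} is a tuple $\BB=(\BB_0,\dots,\BB_n)$ of normal boundary operators of type $K$ and of orders $m_0<\dots<m_n$, with values in Banach spaces $Y_0,\dots,Y_n$. For $0\le k\le K$ we put
\[
W^k_{\gamma,\BB}:=\{u\in W^k_\gamma:\BB_iu=0\text{ whenever }m_i<k-\sigma\}.
\]
\end{definition}

Operators of order greater than $K-\sigma$ would impose no condition, so nothing is lost by omitting them. The space $W^k_{\gamma,\BB}$ is closed in $W^k_\gamma$. Let $b_i$ be the leading coefficient of $\BB_i$. Since traces commute with tangential derivatives, for $u\in W^k_\gamma$ and $m_i<k-\sigma$ we have
\begin{equation}\label{eq:triangular}
\BB_iu=b_i\Tr_{m_i}u\qquad\text{if }\Tr_ju=0\text{ for all }j<m_i .
\end{equation}
In particular $W^k_{\gamma,0}\subseteq W^k_{\gamma,\BB}$.

Our goal is the next proposition. Its point is that $T$ is bounded also for those $k$ for which $\CC u$ is undefined.

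\begin{proposition}\label{prop:corrector}
Let $\CC=\sum_{|\alpha|\le m}c_\alpha\Tr\partial^\alpha$ be a boundary operator of order $m$ and type $K$ with values in $X$. There is a linear operator $T$, bounded on $W^k_\gamma$ for every $k\in\{0,\dots,K\}$, such that
\[
\Tr_jTu=\delta_{jm}\,\CC u\qquad(u\in W^k_\gamma,\ j<k-\sigma).
\]
\end{proposition}

To construct $T$ we replace each derivative by a finite difference, and each coefficient by an extension that is smooth in the interior.

\begin{lemma}\label{lem:diff}
For $|\alpha|\le K$ there is a linear operator $D_\alpha$, bounded on $W^k_\gamma$ for every $k\in\{0,\dots,K\}$, such that
\[
\Tr_jD_\alpha u=j!\,\delta_{j|\alpha|}\Tr\partial^\alpha u\qquad(u\in W^k_\gamma,\ j<k-\sigma).
\]
\end{lemma}

\begin{proof}
For $\omega$ in the grid $G=\{1,\dots,K+1\}^d$ put
\[
u_\omega(x):=u(\omega_1x_1,\tx+x_1\widetilde\omega).
\]
This linear change of variables preserves $\RR^d_+$ and multiplies the weight by a constant, so $u\mapsto u_\omega$ is bounded on $W^k_\gamma$. It leaves $\Tr$ unchanged, because translations are strongly continuous on $E$. Since $\partial_1u_\omega=(\omega\cdot\nabla u)_\omega$, we obtain
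\[
\Tr_ju_\omega=\sum_{|\lambda|=j}\frac{j!}{\lambda!}\,\omega^\lambda\Tr\partial^\lambda u .
\]
Let $L_\omega$ be the tensor product Lagrange polynomials of $G$. Then $\sum_\omega\omega^\lambda L_\omega(z)=z^\lambda$ for $|\lambda|\le K$, and hence $\sum_\omega\omega^\lambda\,\partial^\alpha L_\omega(0)=\alpha!\,\delta_{\alpha\lambda}$. So we may take
\[
D_\alpha u:=\sum_{\omega\in G}\partial^\alpha L_\omega(0)\,u_\omega .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:coeff}
Let $r\in\NN_1$ and $c\in\Cb^r(\RR^{d-1};\LL(X))$. There is a $\widetilde c\in C^\infty(\RR^d_+;\LL(X))$ such that, for all $x\in\RR^d_+$ and all multi-indices $\lambda$,
\[
\|\widetilde c(x)-c(\tx)\|\le Cx_1^r,\qquad
\|\partial^\lambda\widetilde c(x)\|\le C_\lambda\,x_1^{-\max\{|\lambda|-r,0\}} .
\]
\end{lemma}

\begin{proof}
For $d=1$ take $\widetilde c=c$. Otherwise, for $\psi\in\Cc^\infty(\RR^{d-1})$ put
\[
A_\psi c(x):=\int c(\tx+x_1y)\psi(y)\dd y=x_1^{1-d}\int c(z)\,\psi\Big(\frac{z-\tx}{x_1}\Big)\dd z .
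\]
This function is smooth and bounded. Let $\widetilde c=A_\phi c$, where $\int\phi=1$ and the moments of $\phi$ of orders $1,\dots,r-1$ vanish. Taylor's formula for $c$ gives the first estimate.

By the first integral, a first order derivative of $A_\psi c$ is a sum of terms $A_{\psi_1}(\partial_ic)$. By the second, it also has the form $x_1^{-1}A_{\psi_2}c$. Here $\psi_1$ and $\psi_2$ are again test functions. Use the first rule for up to $r$ derivatives and the second for the remaining ones. This gives the second estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:corrector}]
Fix $\chi\in\Cc^\infty(\RR)$ with $\chi=1$ near $0$, and extend the coefficients by Lemma \ref{lem:coeff}. This is possible because $r>K-m-\sigma>0$. Define
\[
Tu:=\frac1{m!}\sum_{|\alpha|\le m}\widetilde c_\alpha v_\alpha,\qquad
v_\alpha:=\chi(x_1)\,x_1^{m-|\alpha|}D_\alpha u .
\]
Let $u\in W^k_\gamma$ with $k\le K$. Then $\|v_\alpha\|_{W^k_\gamma}\le C\|u\|_{W^k_\gamma}$. If $k>\sigma$, let $N$ be as in \eqref{eq:taylor}. Lemma \ref{lem:diff} and \eqref{eq:taylor} give
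\begin{equation}\label{eq:v}
v_\alpha(t)=\begin{cases}t^m\Tr\partial^\alpha u+o(t^N)&\text{if }m\le N,\\ o(t^N)&\text{if }m>N.\end{cases}
\end{equation}
In all cases, therefore, $\Tr_jv_\alpha=0$ for $j<\min\{m,k-\sigma\}$.

\textit{Step 1: boundedness.} By the product rule we must estimate $\partial^\lambda\widetilde c_\alpha\,\partial^\tau v_\alpha$ for $|\lambda|+|\tau|\le k$. If $|\lambda|\le r$, the first factor is bounded. Otherwise it is bounded by $Cx_1^{-s}$ with $s=|\lambda|-r$, and
\[
|\tau|+s\le k-r\le K-r<m+\sigma .
\]
Lemma \ref{lem:hardy} then gives $\|x_1^{-s}\partial^\tau v_\alpha\|_\gamma\le C\|v_\alpha\|_{W^k_\gamma}$. Thus $T$ is bounded on $W^k_\gamma$.

\textit{Step 2: the traces.} We may assume $k>\sigma$. If $m>N$, then $Tu(t)=o(t^N)$ by \eqref{eq:v}. If $m\le N$, then \eqref{eq:v} and the estimate $\widetilde c_\alpha(t,\cdot)=c_\alpha+O(t^r)$ give
\[
Tu(t)=\frac{t^m}{m!}\,\CC u+O(t^{m+r})+o(t^N).
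\]
The middle term is $o(t^N)$, since $m+r>K-\sigma>N$. Comparison with \eqref{eq:taylor} yields the stated traces.
\end{proof}

\section{Sobolev spaces with boundary conditions}\label{sec:proofs}

\subsection{Vanishing traces}
The space with all traces zero is a copy of a space without boundary conditions.

\begin{lemma}\label{lem:zero}
For $0\le k\le K$, multiplication by $x_1^K$ is an isomorphism from $W^k_{\gamma+Kp}$ onto $W^k_{\gamma,0}$.
\end{lemma}

\begin{proof}
We have $\|x_1^Kh\|_\gamma=\|h\|_{\gamma+Kp}$. Moreover $\partial^\alpha(x_1^{\pm K}f)$ is a linear combination of terms $x_1^{\pm K}x_1^{-s}\partial^\lambda f$ with $|\lambda|+s=|\alpha|$. So Lemma \ref{lem:hardy} with $m=k$ shows that $x_1^{-K}\colon W^k_{\gamma,0}\to W^k_{\gamma+Kp}$ is bounded.

Passing from $\gamma$ to $\gamma+Kp$ replaces $\sigma$ by $\sigma+K>k$. For this weight, Lemma \ref{lem:hardy} with $m=0$ shows that $x_1^K\colon W^k_{\gamma+Kp}\to W^k_\gamma$ is bounded. It also shows that $u=x_1^Kg$ satisfies $\|x_1^{-k}u\|_\gamma<\infty$ for $g\in W^k_{\gamma+Kp}$.

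Suppose that $u$ had a non-zero trace, and let $j<k-\sigma$ be the least order of one. By \eqref{eq:taylor} there is a $c>0$ with $\|u(t)\|_E\ge ct^j$ for small $t$, say $t<\varepsilon$. Then
\[
\|x_1^{-k}u\|_\gamma^p\ge c^p\int_0^\varepsilon t^{(j-k+\sigma)p-1}\dd t=\infty,
\]
a contradiction. Hence $u\in W^k_{\gamma,0}$.
\end{proof}

\subsection{The proofs on the half-space}\label{sec:half}

\begin{proof}[Proof of Theorem \ref{thm:retract}\ref{ret:ii}]
Let $T_i$ be the operator that Proposition \ref{prop:corrector} associates with $\CC=b_i^{\mathrm c}\BB_i$, and put
\[
Q:=(\id-T_n)\cdots(\id-T_1)(\id-T_0).
\]
This operator is bounded on $W^k_\gamma$ for $0\le k\le K$.

\textit{Step 1: $Q$ maps $W^k_\gamma$ into $W^k_{\gamma,\BB}$.} Let $m_i<k-\sigma$. By Proposition \ref{prop:corrector} and \eqref{eq:triangular}, on $W^k_\gamma$ we have
\[
\BB_iT_i=b_ib_i^{\mathrm c}\BB_i=\BB_i,\qquad \BB_iT_{j}=0\quad(j>i).
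\]
Consequently $\BB_iQ=\BB_i(\id-T_i)\cdots(\id-T_0)=0$.

\textit{Step 2: $\id-Q$ maps $W^k_{\gamma,\BB}$ into $W^k_{\gamma,0}$.} Let $u\in W^k_{\gamma,\BB}$. The only trace of $T_iu$ that could be non-zero is the one of order $m_i$. If it exists, it equals $b_i^{\mathrm c}\BB_iu=0$. Thus
\[
(\id-T_i)u\in u+W^k_{\gamma,0}\subseteq W^k_{\gamma,\BB}.
\]
Applying this for $i=0,\dots,n$ in turn gives $Qu\in u+W^k_{\gamma,0}$.

\textit{Step 3: the retraction.} Define
\[
R(f,g):=Qf+x_1^Kg,\qquad Su:=\big(u,\;x_1^{-K}(u-Qu)\big).
\]
Then $RS=\id$. By Step 1 and Lemma \ref{lem:zero}, $R\colon W^k_\gamma\times W^k_{\gamma+Kp}\to W^k_{\gamma,\BB}$ is bounded. By Step 2 and Lemma \ref{lem:zero}, $S$ is bounded in the opposite direction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{main:ii} for $\OO=\RR^d_+$]
By part \ref{main:i}, applied to $\gamma$ and to $\gamma+Kp$, the chain $(W^k_\gamma\times W^k_{\gamma+Kp})_{k=0}^K$ is an interpolation scale. So is its retract $(W^k_{\gamma,\BB})_{k=0}^K$. Using part \ref{main:i} once more, we obtain
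\[
W^{k_0+\ell}_{\gamma,\BB}=[W^{k_0}_{\gamma,\BB},W^{k_0+k_1}_{\gamma,\BB}]_\theta
\hookrightarrow[W^{k_0}_\gamma,W^{k_0+k_1}_{\gamma,\BB}]_\theta\hookrightarrow W^{k_0+\ell}_\gamma .
\]
The space $W^{k_0+k_1}_{\gamma,\BB}$ is dense in the third space of this chain. It is also contained in the first, which is closed in the last. Hence the third space equals the first.
\end{proof}

\subsection{Bounded domains}\label{sec:domains}
Let $\OO$ be a bounded $C^\infty$-domain. On a collar of $\partial\OO$ we use the coordinates $x=y+t\nu(y)$, where $y\in\partial\OO$ and $t$ is the signed distance. Traces are limits in $L^p(\partial\OO;X)$ as $t\downarrow0$, and $\Tr_j=\Tr\partial_t^j$. Definition \ref{def:B} and the definition of $W^k_{\gamma,0}$ then apply as they stand. Fix $\rho\in C^\infty(\overline\OO)$ that is positive in $\OO$ and equal to $t$ near $\partial\OO$.

Cover $\partial\OO$ by open sets $U_1,\dots,U_J$, with $\rho=t$ on $U_j\cap\OO$, that carry charts $y+t\nu(y)\mapsto(t,\psi_j(y))$. Add a set $U_0\Subset\OO$ to complete a cover of $\overline\OO$, and take as its chart a translation that moves $\overline{U_0}$ into $\RR^d_+$. Choose $\eta_j,\zeta_j\in\Cc^\infty(U_j)$ with $\sum_j\eta_j^2=1$ on $\overline\OO$ and $\zeta_j=1$ near $\supp\eta_j$.

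For functions supported in $\supp\zeta_j$, the chart preserves the weighted norms up to constants and preserves traces. We omit the charts from the notation. In a boundary chart, a boundary operator keeps its order and the regularity of its coefficients, and the coefficient of $\Tr_m$ is $b$. In particular, the traces exist and \eqref{eq:triangular} holds on $\OO$.

\begin{proof}[Proof of Theorem \ref{thm:main} for bounded domains]
\textit{Step 1: part \ref{main:i}.} The maps $u\mapsto(\eta_ju)_j$ and $(f_j)_j\mapsto\sum_j\eta_jf_j$ exhibit the chain $(W^k_\gamma)$ on $\OO$ as a retract of $J+1$ copies of the chain on $\RR^d_+$.

\textit{Step 2: vanishing traces.} Lemma \ref{lem:zero} holds on $\OO$ with $\rho^K$ in place of $x_1^K$. Indeed, smooth multipliers preserve $W^k_{\gamma,0}$, so it suffices to consider each piece $\eta_j^2u$. For $j\ge1$ we have $\rho=x_1$ in the chart, and $\rho^{\pm1}$ is smooth on $\overline{U_0}$.

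\textit{Step 3: correctors.} Proposition \ref{prop:corrector} holds on $\OO$. To see this, regard $\eta_j^2\CC$, for $j\ge1$, as a boundary operator on $\RR^d_+$ with compactly supported coefficients, and let $T^{(j)}$ be its corrector. Put
\[
Tu:=\sum_{j=1}^J\zeta_j\,T^{(j)}(\zeta_ju).
\]
This operator is bounded on $W^k_\gamma$ for $0\le k\le K$. For $i<k-\sigma$ we have
\[
\Tr_iT^{(j)}(\zeta_ju)=\delta_{im}\,\eta_j^2\,\CC(\zeta_ju)=\delta_{im}\,\eta_j^2\,\CC u .
\]
These traces are supported in $\supp\eta_j$, so multiplication by $\zeta_j$ does not alter them. Summing over $j$ gives $\Tr_iTu=\delta_{im}\CC u$.

\textit{Step 4: part \ref{main:ii}.} The two proofs in Section \ref{sec:half} use only part \ref{main:i}, Lemma \ref{lem:zero}, Proposition \ref{prop:corrector}, property \eqref{eq:triangular} and the closedness of $W^k_{\gamma,\BB}$. All of these now hold on $\OO$, so both proofs apply with $\rho$ in place of $x_1$.
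\end{proof}

\end{document}
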